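\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EO}{\operatorname{EO}}
\newcommand{\asym}{\mathbf{ASym}^{\pm}}

\title{The boundary entropy of triangular ice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Francesco and Guitter introduced four boundary conditions for the twenty-vertex model. The fourth leads to the numbers $1,3,59,7813,\ldots$, for which they did not propose a formula. We determine these numbers up to a polynomial factor: the $n$-th of them is $W^{n^2}(3-W)^{2n}\,n^{O(1)}$, where $W=3\sqrt3/2$ is Baxter's constant. This is a special case of an estimate that is uniform over all rectangles. A second result determines the number of Eulerian orientations of the triangular grid graph with the same precision. The proofs use crossing estimates for the critical loop $O(2)$ model to reduce the problem to long strips. For these, we write the Perron eigenvalue as a product over Bethe roots, by means of an antisymmetrizer over signed permutations, and we evaluate it asymptotically.
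\end{abstract}

\maketitle

\section{Introduction}

Consider the triangular lattice with vertex set $\mathbb Z^2$, whose edges are the horizontal and vertical unit segments and the diagonals joining $(i,j+1)$ to $(i+1,j)$. The \emph{$m\times n$ grid} consists of the vertices with $1\le i\le m$ and $1\le j\le n$. An edge with exactly one endpoint in the grid is a \emph{boundary edge}. A \emph{twenty-vertex configuration} is an orientation of all edges that meet the grid such that every vertex of the grid has three incoming and three outgoing edges. We impose the following condition: \emph{horizontal boundary edges point west, vertical boundary edges point north, and diagonal boundary edges point south-east.} Up to symmetry, this is the boundary condition DWBC4 of Di Francesco and Guitter \cite{DFG}. We denote the number of such configurations by $Z_{m,n}$.

One configuration is obtained by orienting \emph{all} edges west, north and south-east. We call it the \emph{flat} configuration. In it, every triangle is a directed cycle. For $m=n=2$, the only other configurations arise by reversing one of the two triangles of the grid. For $n=1,2,3,4$ we have
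\[
Z_{n,n}=1,\ 3,\ 59,\ 7813.
\]

The other three boundary conditions in \cite{DFG} lead to domino tilings. For DWBC1 and DWBC2, the number of configurations is shown there to be a determinant that counts symmetric tilings of a holey square. For DWBC3, a similar relation is conjectured, and a variant of it gives a product formula \cite{DF,KKS}. For DWBC4, Di Francesco and Guitter tabulate values and make conjectures for two thin subfamilies of a hexagonal extension, but they leave the general enumeration open. Our first theorem solves this problem asymptotically. Throughout, we set
\[
W=\frac{3\sqrt3}{2}=2.598\ldots
\]

\begin{theorem}\label{1}
There is an absolute constant $C$ such that, for all $2\le m\le n$,
\[
\bigl|\log Z_{m,n}-mn\log W-(m+n)\log(3-W)\bigr|\le C\,\frac nm\,\log m .
\]
In particular,
\[
Z_{n,n}=\left(\frac{3\sqrt3}{2}\right)^{n^2}\left(3-\frac{3\sqrt3}{2}\right)^{2n}n^{O(1)}.
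\]
\end{theorem}

For $n=1,2,3,4$, the quotient of $Z_{n,n}$ by $W^{n^2}(3-W)^{2n}$ is approximately $2.38$, $2.52$, $2.59$, $2.66$.

The constant $W$ is the analogue of Lieb's constant for square ice \cite{Lieb}. It was found by Baxter \cite{Baxter}, using the Bethe ansatz with periodic boundary conditions. The closest earlier work on the boundary term is that of Batchelor and Suzuki \cite{BS}, who computed the surface free energy of strips in the honeycomb loop $O(n)$ model. The case of loop weight $2$ is equivalent to triangular ice (see Section~\ref{spin}), so our constant should be implicit in their formulas. That computation concerns infinite strips, and it rests on the usual assumptions about the Bethe roots of the leading eigenvector. Rigorous treatments of such assumptions exist for the bulk free energy of the periodic six-vertex model \cite{DKKMT}. We are not aware of an earlier proof of the boundary term for triangular ice, or of an estimate of this precision in a finite domain.

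Our second theorem concerns a domain without boundary edges. The \emph{triangular grid graph} of side $n$ is induced by the vertices $(i,j)$ with $i,j\ge1$ and $i+j\le n+2$. All its degrees are even. Let $\EO_n$ be its number of Eulerian orientations, so that $\EO_n=2,10,126,4058$ for $n=1,2,3,4$.

\begin{theorem}\label{2}
For $n\ge2$, we have
\[
\EO_n=\left(\frac{3\sqrt3}{2}\right)^{n^2/2}\left(\frac{9\sqrt3}{2}-\frac{27}{4}\right)^{3n/2}n^{O(1)}.
\]
\end{theorem}

We do not obtain exact formulas, and we do not determine the exponents of the polynomial factors.

\subsection*{Outline of the paper}
In Section~\ref{spin}, we rewrite both counting problems in terms of a spin model. Section~\ref{prel} collects the tools that we take from the literature. Theorem~\ref{1} is proved in Section~\ref{sec:1}, and Theorem~\ref{2} in Section~\ref{sec:2}.

\section{Spin versions of the objects}\label{spin}

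We use a second copy of the triangular lattice, whose vertices we call \emph{sites}. The unit triangles $\{(i,j),(i-1,j),(i,j-1)\}$ are \emph{black} and the others are \emph{white}, so every edge lies in exactly one black triangle. For metric statements, we draw the unit triangles equilateral. Rotation by $120^\circ$ about a site preserves the colours, and rotation by $180^\circ$ exchanges them.

A \emph{polygon} $\Omega$ is a convex polygon whose sides lie on lattice lines. We identify it with its set of sites, and write $\partial\Omega$ for the sites on its boundary. A side is black or white according to the colour of the unit triangles of $\Omega$ that border on it. The parallelogram $R_{a,b}=[0,a]\times[0,b]$ has white sides $i=0$ and $j=0$, and black sides $i=a$ and $j=b$. We write $\Delta^{\circ}_\ell$ and $\Delta^{\bullet}_\ell$ for a triangle of side $\ell$ with three white and three black sides, respectively.

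A \emph{cluster} of $\sigma\in\{+,-\}^\Omega$ is a maximal connected set of sites with equal spin. The \emph{weight} of $\sigma$ is $2^{k(\sigma)+t(\sigma)}$, where
\begin{align*}
k(\sigma)&=\#\text{ of clusters that are disjoint from }\partial\Omega,\\
t(\sigma)&=\#\text{ of black triangles in $\Omega$ whose three spins are equal}.
\end{align*}
For $X\subseteq\partial\Omega$, let $Z(\Omega,X)$ be the sum of the weights of all $\sigma$ that are $+$ on $X$. We abbreviate $P(\Omega)=Z(\Omega,\partial\Omega)$.

\begin{prop}\label{prop:spin}
For $m,n\ge2$, we have $Z_{m,n}=Z(R_{m-1,n-1},X)$, where $X$ is the union of the two white sides. Moreover,
\[
\EO_n=P(\Delta^\circ_{n+1})=Z(\Delta^\bullet_{n-1},\emptyset).
\]
\end{prop}

\begin{proof}
We encode an orientation by a height function on the faces. When we cross an edge, the height increases by $1$ if the edge points to our left, and decreases by $1$ otherwise. The balance condition at the vertices says precisely that this is consistent. Let $L(i,j)$ and $U(i,j)$ be the lower left and the upper right half of the square $[i,i+1]\times[j,j+1]$. The flat configuration has height $0$ on all faces $U$ and height $1$ on all faces $L$. Hence $Z_{m,n}$ counts the height functions that have these values outside the grid.

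Let $g(i,j)$ be half the height of $U(i,j)$. Then $g$ is an integer function on $R_{m-1,n-1}$ that vanishes on the white sides and has values in $\{0,1\}$ on the black sides. The face $L(i,j)$ is adjacent to $U(i,j)$, $U(i-1,j)$ and $U(i,j-1)$, which correspond to the sites of a black triangle. So the values of $g$ at adjacent sites differ by at most $1$. Given such a $g$, there are two choices for the height of $L(i,j)$ if $g$ is constant on this triangle, and one choice otherwise.

It remains to count the functions $g$ with given $\sigma=(-1)^g$. They are constant on clusters and differ by $\pm1$ on adjacent clusters. In a triangulated disc, the adjacency graph of the clusters is a tree. The clusters that meet the boundary form a subtree, on which $g=(1-\sigma)/2$ is prescribed. Each further cluster gives two choices, so there are $2^{k(\sigma)}$ such functions.

In the triangular grid graph, all faces adjacent to the outer face are of type $L$. We give the outer face the height $0$, and the same argument yields $P(\Delta^\circ_{n+1})$. After rotating the graph by $180^\circ$, all faces adjacent to the outer face are of type $U$. We now give the outer face the height $1$ and obtain $Z(\Delta^\bullet_{n-1},\emptyset)$.
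\end{proof}

If all boundary spins are $+$, this is a well-known model. The \emph{loop $O(2)$ model} with edge weight $x$ gives the weight $2^{\#\text{loops}}x^{\text{total length}}$ to a family of disjoint cycles in the honeycomb lattice. Its description by integer Lipschitz functions is classical, see for instance \cite{DGPS}.

\begin{prop}\label{prop:loop}
Suppose that $\sigma$ is $+$ on $\partial\Omega$, and that $\Omega$ contains $\beta$ black triangles. Then the weight of $\sigma$ is $2^\beta$ times the weight of its interfaces in the loop $O(2)$ model with $x=1/\sqrt2$. In particular, $P(\Delta^\bullet_\ell)=2^\ell P(\Delta^\circ_\ell)$.
\end{prop}

\begin{proof}
The interfaces form $k(\sigma)$ loops in the dual honeycomb lattice. Each loop passes alternately through black and white triangles, so the total length is $2(\beta-t(\sigma))$. This proves the first claim. The loop weights are invariant under rotation by $180^\circ$, and $\Delta^\bullet_\ell$ has $\ell$ more black triangles than $\Delta^\circ_\ell$.
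\end{proof}

\section{Preliminaries for the proof}\label{prel}

All implied constants are absolute. For $D\subseteq\Omega$ and $\zeta\in\{+,-\}^{\Omega\setminus D}$, let $\mu^\zeta_D$ be the probability measure on $\{+,-\}^D$ that is proportional to the weight, the spins outside $D$ being given by $\zeta$. Changing one spin changes $k+t$ by a bounded amount. Therefore each spin takes each value with conditional probability bounded away from $0$. We refer to this as \emph{finite energy}.

The next lemma is the positive association of Duminil-Copin, Glazman, Peled and Spinka \cite{DGPS}. We repeat their argument because our boundary spins may be free.

\begin{lemma}\label{lem:fkg}
If no site of $D$ lies on a white side, then $\mu_D^\zeta$ is positively associated, and it is stochastically increasing in $\zeta$.
\end{lemma}

\begin{proof}
For distinct $u\in D$ and $v\in\Omega$, fix all other spins and write
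\[
\delta F=F(+,+)+F(-,-)-F(+,-)-F(-,+)
\]
for a function $F$ of $(\sigma_u,\sigma_v)$. By the criteria of Holley and of Fortuin, Kasteleyn and Ginibre \cite[Ch.~2]{Grimmett}, it suffices to show $\delta(k+t)\ge0$.

Write $k=k^++k^-$ according to the spin of the clusters. Add a vertex joined to all of $\partial\Omega$. Then $k^++1$ is the number of components of the graph induced by this vertex and the $+$ sites. Consider this graph without $u$ and $v$, and let $r$ be the number of its components that are adjacent to both $u$ and $v$. A direct count gives $\delta k^+=r-1$ if $r\ge1$ or if $u,v$ are adjacent, and $\delta k^+=0$ otherwise. The same holds for $k^-$.

If $u,v$ are not adjacent, we get $\delta k\ge0$ and $\delta t=0$. If they are adjacent, then their black triangle lies in $\Omega$, so $\delta t=1$. Its third site is a common neighbour of $u$ and $v$, so $r\ge1$ for one of the two signs, and $\delta k\ge-1$.
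\end{proof}

Let $H_r(x)$ be the hexagon of sites at graph distance at most $r$ from $x$. We use the following result \cite[Theorems~1 and~2]{DGPS}. \emph{For the loop $O(2)$ model with edge weight $1/\sqrt2$, there is $c>0$ such that, for every $r>1$ and every loop configuration outside the annulus $H_{2r}(x)\setminus H_r(x)$, the conditional probability that a loop in the annulus surrounds $x$ is at least $c$.}

\begin{lemma}\label{lem:rsw}
Let $r$ be sufficiently large and $H_{4r}(x)\subseteq\Omega$. Given any spins outside the interior of $H_{4r}(x)$, with probability at least $c$ no path of $+$ sites joins $H_r(x)$ to the complement of $H_{3r}(x)$.
\end{lemma}

\begin{proof}
The event is decreasing, so by Lemma~\ref{lem:fkg} we may assume that all given spins are $+$. By Proposition~\ref{prop:loop}, the interfaces then follow the loop model. We apply the quoted result with $r+2$ in place of $r$. A path that crosses a loop contains a $-$ site.
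\end{proof}

Finally, for $0<\beta<2\pi$, we define the odd function
\[
\varphi_\beta(\lambda)=2\arg\sin\frac{\beta+i\lambda}{2}=2\arctan\Bigl(\cot\frac\beta2\,\tanh\frac\lambda2\Bigr).
\]
It satisfies $\varphi_{2\pi-\beta}=-\varphi_\beta$ and $\varphi_\beta(\infty)=\pi-\beta$. We need the standard formulas \cite{GR}
\begin{equation}\label{fourier}
\varphi_\beta'(\lambda)=\frac{\sin\beta}{\cosh\lambda-\cos\beta},\qquad
\int_{-\infty}^\infty e^{i\omega\lambda}\varphi'_\beta(\lambda)\,d\lambda=2\pi\,\frac{\sinh(\pi-\beta)\omega}{\sinh\pi\omega},
\end{equation}
and, for $0<a<b$,
\begin{equation}\label{integrals}
\int_0^\infty\frac{\sinh ay}{y\cosh by}\,dy=\log\tan\Bigl(\frac\pi4+\frac{\pi a}{4b}\Bigr),\qquad
\int_0^\infty\frac{\tanh by-\tanh ay}{y}\,dy=\log\frac ba .
\end{equation}

\section{Proof of Theorem~\ref{1}}\label{sec:1}

\subsection{Reduction to strips}
The theorem is a consequence of two lemmas.

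\begin{lemma}\label{lem:exist}
There are constants $f$ and $\kappa$ such that, for $1\le a\le b$,
\[
\log Z_{a+1,b+1}=fab+\kappa(a+b)+O\Bigl(\frac ba\log 2a\Bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:strip}
For $m\ge2$, the limit $\Lambda_m=\lim_{n\to\infty}Z_{m,n}^{1/n}$ exists. As $m\to\infty$, we have $\Lambda_m\sim(3-W)\,W^m$.
\end{lemma}

Letting $b\to\infty$ in Lemma~\ref{lem:exist} gives $\log\Lambda_{a+1}=fa+\kappa+O(a^{-1}\log2a)$. By Lemma~\ref{lem:strip}, it follows that
\begin{equation}\label{constants}
f=\log W,\qquad \kappa=\log\bigl(W(3-W)\bigr).
\end{equation}
With these values, Lemma~\ref{lem:exist} is Theorem~\ref{1}. The two lemmas are proved in the following steps.
\begin{itemize}
\item In Section~\ref{sec:lens}, we show that, up to a polynomial factor, the probability that a segment is entirely $+$ does not depend on its surroundings.
\item In Section~\ref{sec:cut}, we cut parallelograms along such segments and obtain Lemma~\ref{lem:exist}.
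\item In Sections~\ref{sec:T} and \ref{sec:psi}, we embed the transfer matrix in a one-parameter family and construct eigenvectors.
\item In Section~\ref{sec:roots}, we identify the Perron eigenvalue, and in Section~\ref{sec:asym} we evaluate it asymptotically.
\end{itemize}

\subsection{The cost of a segment}\label{sec:lens}
Let $pq$ be a segment of length $\ell$ on a lattice line. It is the base of two equilateral lattice triangles. Their union is the \emph{bulk lens} of $pq$, and the one with black sides is the \emph{wall lens}. The \emph{rim} of a lens consists of the sites on its sides other than $pq$; it includes $p$ and $q$. Let $D$ be the set of the remaining sites of the lens, and let $S=D\cap pq$. A lens \emph{fits} $\Omega$ if it is contained in $\Omega$ and, in the case of a wall lens, $pq$ lies on a side of $\Omega$.

Suppose that the lens fits $\Omega$. The rim is connected, so for constant $\zeta=\pm$ the measure $\mu_D^\pm$ does not depend on $\Omega$. Let $p_\ell^\pm=\mu_D^\pm(S\equiv+)$. By rotational symmetry, this depends only on $\ell$ and on the type of the lens. Lemma~\ref{lem:fkg} gives
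\begin{equation}\label{sandwich}
p^-_\ell\le\mu_D^\zeta(S\equiv+)\le p_\ell^+\qquad\text{for all }\zeta .
\end{equation}

\begin{lemma}\label{lem:lens}
For both types of lenses, $p_\ell^+\le(2\ell)^{O(1)}p_\ell^-$.
\end{lemma}

\begin{proof}
We take the lens itself as $\Omega$. By finite energy, we may assume that $\ell$ is large, and we may replace $S$ by the set $S'$ obtained by removing its two end sites $p',q'$. No site of $S'$ is adjacent to the rim. Let $\mathcal E$ be the event that no path of $+$ sites joins $S'$ to the rim. It suffices to prove
\begin{equation}\label{two}
\mu^+_D(\mathcal E\mid S'\equiv+)\ge\ell^{-O(1)}\qquad\text{and}\qquad
\mu_D^+(\mathcal E,\ S'\equiv+)\le\mu_D^-(S'\equiv+).
\end{equation}

\emph{We start with the first inequality.} In each triangle of the lens, join $p'$ to $q'$ by two straight segments that make angles of $30^\circ$ with the base. The resulting curve $\Gamma$ separates $S'$ from the rim. A point of $\Gamma$ at distance $d$ from $\{p',q'\}$ has distance at least $d/2$ from the base and from the rim.

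Fix a sufficiently large constant $j_0$. For each $j\ge j_0$, consider the part of $\Gamma$ with $2^j\le d\le2^{j+1}$. Its unit neighbourhood can be covered by $O(1)$ hexagons $H_r(x)$, with $r$ of order $2^j$, such that $H_{4r}(x)$ lies in the lens and avoids the base. In total we need $O(\log\ell)$ hexagons. For each of them we require the event of Lemma~\ref{lem:rsw}. We also require that the $O(1)$ sites of $D\setminus S'$ within distance $2^{j_0}+1$ of $\{p',q'\}$ are $-$.

A path from $S'$ to the rim meets $\Gamma$, and so these events together imply $\mathcal E$. They are decreasing, and each has conditional probability bounded away from $0$. Positive association gives the lower bound $\ell^{-O(1)}$.

\emph{We turn to the second inequality.} Let $\mathcal C$ be the cluster of the rim, and let $\mathcal N$ be the set of sites outside $\mathcal C$ that are adjacent to it. All sites of $\mathcal N$ are $-$. On the event in question, $S'$ is disjoint from $\mathcal C\cup\mathcal N$. Fix a value of $\mathcal C$ with this property. Let $V$ be the component of $D\setminus(\mathcal C\cup\mathcal N)$ that contains $S'$, and let $V'\subseteq\mathcal N$ be the set of its outer neighbours.

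Both $V$ and its complement are connected, so the edges between them are dual to a cycle. Consecutive edges of this cycle lie in a common triangle. For a bulk lens, it follows that $V'$ is connected. For a wall lens, we apply the same argument after adding a vertex joined to all sites of $pq$. It shows that every component of $V'$ contains a site of $pq$.

In both cases, the number of clusters that meet $V'$ and are counted by $k$ does not depend on the spins in $V$. Hence, given $\mathcal C$ and all other spins outside $V$, the law in $V$ is the same as if every spin outside $V$ were $-$. By Lemma~\ref{lem:fkg}, the conditional probability of $S'\equiv+$ is at most $\mu_D^-(S'\equiv+)$. Averaging proves \eqref{two}.
\end{proof}

\begin{lemma}\label{lem:cost}
There are constants $\tau$ and $\tau'$ with the following property. Let $X\subseteq\partial\Omega$ contain all white sides, and choose $\sigma$ proportionally to its weight, subject to $\sigma\equiv+$ on $X$. Let $I$ be a segment of length $n$ that is divided into $r$ pieces of length at most $\ell$. If the bulk lenses of the pieces fit $\Omega$, then
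\[
\log\mathbb P(I\equiv+)=-\tau n+O(r\log2\ell).
\]
The same holds with $\tau'$ in place of $\tau$ if the wall lenses fit $\Omega$ and the interior of $I$ avoids $X$.
\end{lemma}

\begin{proof}
Fix the type of the lenses, and let $w(\ell)=-\log p_\ell^+$. We require the pieces to be $+$ one after another. For each piece we use \eqref{sandwich} and Lemma~\ref{lem:lens}, and for the $r+1$ endpoints we use finite energy. If $\ell_1,\ldots,\ell_r$ are the lengths of the pieces, this gives
\[
-\log\mathbb P(I\equiv+)=w(\ell_1)+\dots+w(\ell_r)+O(r\log2\ell).
\]
Applied inside a lens, the same argument shows
\[
w(\ell_1+\ell_2)=w(\ell_1)+w(\ell_2)+O(\log(\ell_1+\ell_2)).
\]
Therefore $2^{-j}w(2^j\ell)$ converges as $j\to\infty$, and the limit differs from $w(\ell)$ by $O(\log2\ell)$. The limit is additive in $\ell$, and so it is a constant multiple of $\ell$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:exist}}\label{sec:cut}
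Suppose that the boundary of $R_{a+a',b}$ and the column $i=a$ are $+$. Then the weight is the product of the weights of the two parts, so
\[
P(R_{a+a',b})\,\mathbb P(\text{the column is }+)=P(R_{a,b})\,P(R_{a',b}).
\]
Bulk lenses of length at most $\ell=\min(a,a',b)$ along this column fit. We define the symmetric function $\Phi(a,b)=\log P(R_{a,b})+\tau(a+b)$. Lemma~\ref{lem:cost} gives
\begin{equation}\label{add}
\Phi(a+a',b)=\Phi(a,b)+\Phi(a',b)+O\Bigl(\frac b\ell\log2\ell\Bigr).
\end{equation}
For $a\le b$, two applications yield $\Phi(2a,2b)=4\Phi(a,b)+O(\frac ba\log2a)$. Thus $4^{-j}\Phi(2^ja,2^jb)$ converges, and the limit differs from $\Phi(a,b)$ by $O(\frac ba\log 2a)$. By \eqref{add}, the limit is additive in each argument. It is therefore equal to $fab$ for a constant $f$, and
\begin{equation}\label{pinned}
\log P(R_{a,b})=fab-\tau(a+b)+O\Bigl(\frac ba\log2a\Bigr).
\end{equation}

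By Proposition~\ref{prop:spin}, $P(R_{a,b})/Z_{a+1,b+1}$ is the probability that both black sides are $+$, given that the white sides are $+$. Wall lenses of length at most $a$ fit along both black sides. We apply Lemma~\ref{lem:cost} to one side and then to the other. This proves Lemma~\ref{lem:exist}, with
\begin{equation}\label{kappa}
\kappa=\tau'-\tau .
\end{equation}

\subsection{The transfer matrix}\label{sec:T}
We return to the arrows and fix $m\ge2$. Call an edge \emph{occupied} if it points south, south-east or west. At a vertex, the balance condition says that as many edges are occupied among the north-west, north and east edges as among the west, south and south-east edges. At a vertex on the left or right side of the grid, other than a corner, there is one occupied boundary edge in each of the two groups, so these edges can be ignored.

Two consecutive rows are joined by $N=2m-1$ edges, which are alternately vertical and diagonal. We number them from left to right. The conditions in the top row force $M=m-1$ of them to be occupied, and this number is conserved. We add the vertices of a row from right to left. The transfer matrix on the $M$-subsets of $\{1,\ldots,N\}$ is then
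\[
T=J_1J_2\cdots J_m .
\]
Here $J_i$ acts on those of the positions $2i-2,2i-1,2i$ that exist. Its entries are $1$ if the number of occupied positions is conserved, and $0$ otherwise. We have $Z_{m,n}=u^{\mathsf T}T^{n-2}v$ for non-zero non-negative vectors $u,v$ that come from the first and the last row.

Following Baxter \cite{Baxter}, see also \cite[Section~2]{DFG}, we factor $J_i$ into six-vertex matrices. Let
\[
\frac\pi2\le\gamma\le\frac{3\pi}4,\qquad \eta=\pi-\gamma,\qquad\theta=\gamma-\frac\pi2 .
\]
Let $R_j(u)$ act on the positions $j,j+1$. It fixes the states $00$ and $11$, and on the states $10$ and $01$ it acts by
\[
\frac1{\sin(\gamma-u)}\begin{pmatrix}\sin\gamma&\sin u\\ \sin u&\sin\gamma\end{pmatrix}.
\]
We define $T(\gamma)=J_1(\gamma)\cdots J_m(\gamma)$, where $J_1(\gamma)=R_1(\theta)^2$, $J_m(\gamma)=R_{N-1}(\theta)^2$ and
\[
J_i(\gamma)=R_{2i-2}(\theta)\,R_{2i-1}(2\theta)\,R_{2i-2}(\theta)\qquad(1<i<m).
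\]
For $\gamma=3\pi/4$, the two blocks that occur are
\[
\frac1{\sqrt2}\begin{pmatrix}1&1\\1&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&\sqrt2\\ \sqrt2&1\end{pmatrix}.
\]
Multiplying out shows that $J_i(3\pi/4)=J_i$, and so $T(3\pi/4)=T$.

For $\gamma>\pi/2$, all blocks have positive entries, and every index $j$ occurs in the product. Hence $T(\gamma)$ is a primitive non-negative matrix. In particular, $\Lambda_m$ exists and is the spectral radius of $T$.

\subsection{An antisymmetrizer formula for eigenvectors}\label{sec:psi}
The following is a form of the Bethe ansatz for an open chain \cite{ABBBQ,Sklyanin}. We prove what we need. Set
\begin{gather*}
A(z,y)=\sin(\tfrac\gamma2+y-z),\qquad B(z,y)=\sin(\tfrac\gamma2-y+z),\\
s(z,z')=\sin(\gamma-z+z')\sin(\gamma+z+z'),\qquad q(z,y)=A(z,-y)B(z,y).
\end{gather*}
Both $s$ and $q$ are even in $z$. For real parameters $\mathbf y=(y_1,\ldots,y_N)$, let
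\[
F_x(z)=\cos(\tfrac\gamma2+z)\prod_{j=1}^NA(z,-y_j)\prod_{j<x}A(z,y_j)\prod_{j>x}B(z,y_j).
\]
We define a vector $\psi(\mathbf y)$ whose component at $x_1<\dots<x_M$ is
\[
\asym_{z_1,\ldots,z_M}\Bigl[\prod_{k=1}^MF_{x_k}(z_k)\prod_{k<l}s(z_k,z_l)\Bigr].
\]
Here $\asym$ sums over all signed permutations of $z_1,\ldots,z_M$, each multiplied by its determinant. We always take $z_k=i\lambda_k/2$ with real $\lambda_k\ne0$. Then
\[
Q(y)=\prod_{k=1}^Mq(z_k,y)=\prod_{k=1}^M\frac{\cosh\lambda_k-\cos(\gamma-2y)}2>0 .
\]

\begin{lemma}\label{lem:exchange}
The vector $\psi$ has the following properties.
\begin{enumerate}
\item $R_j(y_{j+1}-y_j)\,\psi(\mathbf y)=\psi(\ldots,y_{j+1},y_j,\ldots)$.
\item $\psi(\mathbf y)$ is unchanged when $y_1$ is replaced by $-y_1$.
\item Suppose that $Y_k(z_k)=Y_k(-z_k)$ for all $k$, where
\[
Y_k(z)=\cos^2(\tfrac\gamma2+z)\prod_{j=1}^NA(z,y_j)A(z,-y_j)\prod_{l\ne k}s(z_l,z).
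\]
Then $\psi(\mathbf y)/Q(y_N)$ is unchanged when $y_N$ is replaced by $-y_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $y=y_j$, $y'=y_{j+1}$ and $u=y'-y$. For $x\ne j,j+1$, the function $F_x$ is symmetric in $y,y'$. Up to a common symmetric factor, $F_j(z)$ and $F_{j+1}(z)$ are $B(z,y')$ and $A(z,y)$. If at most one of the two positions is occupied, the claim therefore follows termwise from
\begin{align*}
\sin\gamma\,B(z,y')+\sin u\,A(z,y)&=\sin(\gamma-u)\,B(z,y),\\
\sin u\,B(z,y')+\sin\gamma\,A(z,y)&=\sin(\gamma-u)\,A(z,y').
\end{align*}
If both are occupied, let $z,z'$ be the two corresponding variables. Up to factors that are symmetric both in $z,z'$ and in $y,y'$, the summand is $\sin(\gamma-z+z')B(z,y')A(z',y)$. Its antisymmetric part with respect to $y,y'$ is
\[
-\tfrac12\sin u\,\sin(\gamma-z+z')\sin(\gamma+z-z').
\]
This is symmetric in $z,z'$, so $\asym$ annihilates it.

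(2) For $x>1$, the function $F_x$ is even in $y_1$. If $x_1=1$, then the part of $F_1(z_1)$ that is odd in $y_1$ is
\[
-\sin y_1\,\cos(\tfrac\gamma2+z_1)\cos(\tfrac\gamma2-z_1)\prod_{j>1}q(z_1,y_j).
\]
This is even in $z_1$, and so are the factors $s(z_1,z_l)$. Again $\asym$ annihilates it.

(3) The product $Q$ is invariant under signed permutations. For $x<N$, the quotient $F_x(z)/q(z,y_N)$ does not involve $y_N$. For $x=N$, we have
\[
\frac{F_N(z)}{q(z,y_N)}=\frac{\cos(\frac\gamma2+z)\prod_{j=1}^NA(z,y_j)A(z,-y_j)}{q(z,y_N)\,q(z,-y_N)}\,\sin(\tfrac\gamma2+z+y_N).
\]
Only the last factor is not even in $y_N$, and its odd part is $\cos(\frac\gamma2+z)\sin y_N$. Thus, if $x_M=N$, the odd part of the summand is $Y_M(z_M)$ times a function that is even in $z_M$. The hypothesis is invariant under signed permutations. Hence the terms of $\asym$ cancel in pairs that differ in the sign of the last variable.
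\end{proof}

We apply the lemma to $\mathbf y=(0,-\theta,0,-\theta,\ldots,-\theta,0)$. Note that the hypothesis of (3) depends only on the multiset of the $|y_j|$.
\begin{itemize}
\item The matrix $J_m(\gamma)$ changes the last two parameters as follows:
\[
(-\theta,0)\to(0,-\theta)\to(0,\theta)\to(\theta,0).
\]
The middle step uses (3) and produces the factor $Q(-\theta)/Q(\theta)$.
\item For $i=m-1,\ldots,2$, the matrix $J_i(\gamma)$ changes $(-\theta,0,\theta)$ into $(\theta,0,-\theta)$.
\item The matrix $J_1(\gamma)$ changes $(0,\theta)$ into $(0,-\theta)$, where we use (2).
\end{itemize}
We are then back at $\mathbf y$. Under the hypothesis of (3), we conclude that
\begin{equation}\label{eigen}
T(\gamma)\,\psi(\mathbf y)=\frac{Q(-\theta)}{Q(\theta)}\,\psi(\mathbf y).
\end{equation}

\subsection{The Perron eigenvalue}\label{sec:roots}
The hypothesis of Lemma~\ref{lem:exchange}(3) says that every $Y_k(z_k)$ is real. Taking arguments, we see that it is satisfied if
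\begin{equation}\label{bethe}
h(\lambda_k)+\sum_{l\ne k}\bigl(\varphi_{2\eta}(\lambda_k-\lambda_l)+\varphi_{2\eta}(\lambda_k+\lambda_l)\bigr)=2\pi k\qquad(1\le k\le M),
\end{equation}
where
\[
h=2\varphi_\eta+2m\varphi_\gamma+(m-1)(\varphi_{\gamma+2\theta}+\varphi_{\gamma-2\theta}).
\]
We use the convexity argument of Yang and Yang \cite{YY}, followed by a continuation in the parameter as in \cite{DKKMT}.

\begin{lemma}\label{lem:perron}
The system \eqref{bethe} has a unique real solution. It satisfies $0<\lambda_1<\dots<\lambda_M$ and is analytic in $\gamma$. For $\gamma>\pi/2$, the spectral radius of $T(\gamma)$ is $Q(-\theta)/Q(\theta)$.
\end{lemma}

\begin{proof}
We have $\varphi_{2\eta}'\ge0$, $\varphi'_\eta>0$ and $\varphi_\gamma'>0$. By \eqref{fourier}, $\varphi'_{\gamma+2\theta}+\varphi'_{\gamma-2\theta}$ has the sign of $\cosh\lambda\cos2\theta-\cos\gamma$, which is non-negative. So $h'>0$. The solutions of \eqref{bethe} are therefore the critical points of
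\[
\Psi=\sum_k\Bigl(\int_0^{\lambda_k}h-2\pi k\lambda_k\Bigr)+\sum_{k<l}\Bigl(\int_0^{\lambda_k-\lambda_l}\varphi_{2\eta}+\int_0^{\lambda_k+\lambda_l}\varphi_{2\eta}\Bigr),
\]
and this function has a positive definite Hessian.

The functions $h$ and $\varphi_{2\eta}$ converge exponentially fast to $2\pi+2(N-1)\eta$ and $\pi-2\eta$. Let $r_1\le\dots\le r_M$ be the numbers $|\lambda_k|$ in increasing order. Since $|x-y|+|x+y|=2\max(|x|,|y|)$, we have, up to an additive constant,
\[
\Psi\ge\sum_kr_k\bigl(2\pi+2(N-1)\eta+2(k-1)(\pi-2\eta)-2\pi k\bigr)=\sum_k2\eta(N+1-2k)\,r_k .
\]
The coefficients on the right are positive. So $\Psi$ has a unique critical point, and it is analytic in $\gamma$ by the implicit function theorem.

The duplication formula for the sine gives $\varphi_{2\eta}(2\lambda)=\varphi_\eta(\lambda)-\varphi_\gamma(\lambda)$. Hence \eqref{bethe} can be written as $\xi(\lambda_k)=2\pi k$, where
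\begin{equation}\label{xi}
\xi(\lambda)=h(\lambda)-\varphi_\eta(\lambda)+\varphi_\gamma(\lambda)+\sum_{l=1}^M\bigl(\varphi_{2\eta}(\lambda-\lambda_l)+\varphi_{2\eta}(\lambda+\lambda_l)\bigr).
\end{equation}
This function is odd and strictly increasing, which proves $0<\lambda_1<\dots<\lambda_M$.

Now let $\gamma=\pi/2$, so that $\mathbf y=0$. Then \eqref{bethe} reads $\varphi_{\pi/2}(\lambda_k)=\pi k/(N+1)$. The product of the $s(z_k,z_l)$ is positive and invariant under signed permutations, and
\[
F_x(\pm z_k)=q(z_k,0)^N\,e^{\mp i\pi kx/(N+1)}.
\]
Thus $\psi$ is a non-zero multiple of the vector with components
\[
\det_{1\le k,l\le M}\Bigl(\sin\frac{\pi kx_l}{N+1}\Bigr)=2^{\binom M2}\prod_l\sin\frac{\pi x_l}{N+1}\prod_{k<l}\Bigl(\cos\frac{\pi x_l}{N+1}-\cos\frac{\pi x_k}{N+1}\Bigr).
\]
These components are non-zero and all have the same sign. By continuity, for $\gamma$ slightly larger than $\pi/2$, some multiple of $\psi$ has a positive real part. By \eqref{eigen}, this real part is an eigenvector of $T(\gamma)$, so its eigenvalue is the spectral radius. The spectral radius is a simple eigenvalue throughout $(\pi/2,3\pi/4]$, and so it is analytic there. The identity therefore extends to the whole interval.
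\end{proof}

\subsection{Proof of Lemma~\ref{lem:strip}}\label{sec:asym}
From now on $\gamma=3\pi/4$. Put $\lambda_0=0$ and $\lambda_{-k}=-\lambda_k$. By Lemma~\ref{lem:perron},
\begin{equation}\label{sum}
\log\Lambda_m=\frac12\sum_{l=-M}^Me(\lambda_l)-\log(1+\sqrt2),
\end{equation}
where
\[
e(\lambda)=\log\frac{\cosh\lambda+1/\sqrt2}{\cosh\lambda-1/\sqrt2}=\int_{\pi/4}^{3\pi/4}\varphi_\beta'(\lambda)\,d\beta .
\]
We evaluate the sum by means of the counting function, in the manner of Destri and de Vega \cite{DdV}. Equation \eqref{xi} becomes
\[
\xi(\lambda)=2\pi g_m(\lambda)+\sum_{l=-M}^M\varphi_{\pi/2}(\lambda-\lambda_l),
\]
where
\[
2\pi g_m=(m+1)(\varphi_{\pi/4}+\varphi_{3\pi/4})-(\varphi_{\pi/4}-\varphi_{3\pi/4})-\varphi_{\pi/2}.
\]
We have $\xi(\infty)=2\pi M+3\pi/2$. So the step function $\nu=\lfloor\xi/2\pi\rfloor+\frac12$ has a unit jump at each $\lambda_l$, it has no other jumps, and $\nu(\pm\infty)=\pm(M+\frac12)$. Let $\rho=\nu-\xi/2\pi$, so that $|\rho|\le\frac12$.

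Let $K(\lambda)=1/(2\pi\cosh\lambda)$. Summation by parts gives $\sum_l\varphi_{\pi/2}(\lambda-\lambda_l)=2\pi(K*\nu)(\lambda)$, and hence $\nu=g_m+\rho+K*\nu$. Since $\int K=\frac12$, we can solve this equation with the kernel $G=K+K*K+\cdots$. This kernel is even and positive, and both $G$ and $G'$ are integrable. We obtain
\begin{equation}\label{solve}
\nu=g_m+G*g_m+\rho+G*\rho,
\end{equation}
and therefore
\begin{equation}\label{split}
\sum_le(\lambda_l)=-\int e'\nu=\int e\,(g_m'+G*g_m')-\int(e'+G*e')\,\rho .
\end{equation}

\emph{The last integral tends to $0$.} Indeed, \eqref{solve} gives $\xi/2\pi=g_m+G*g_m+G*\rho$. So $\xi'=md+O(1)$ uniformly on $\mathbb R$, where $d$ is a smooth positive function that does not depend on $m$. For a smooth function $w$ with compact support, it follows that
\[
\int w\rho=\frac1m\int\frac wd\,\rho\,\xi'+O(1/m).
\]
Now $\rho$ is a periodic function of $\xi$ with mean zero, so $\rho\xi'$ has a uniformly bounded primitive. Integration by parts shows that $\int w\rho\to0$. Since $\rho$ is bounded, the same holds for every integrable $w$.

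\emph{It remains to compute the main term.} We write $y=\pi\omega/4$. By \eqref{fourier}, the Fourier transforms are
\[
\widehat e=\frac{2\pi\sinh y}{\omega\cosh2y},\qquad
\widehat K=\frac1{2\cosh2y},\qquad
\widehat{g_m'}=(m+1)\frac{\cosh y}{\cosh2y}-\frac1{2\cosh y}-\frac1{2\cosh2y}.
\]
Using $\cosh3y=\cosh y\,(2\cosh2y-1)$ and Plancherel's formula, we get
\begin{align*}
\frac12\int e\,(g_m'+G*g_m')&=\int_0^\infty\frac{\sinh y}{y\cosh2y}\cdot\frac{2(m+1)\cosh^2y-\cosh2y-\cosh y}{\cosh3y}\,dy\\
&=(m+1)I_1-I_2-I_3 .
\end{align*}
The three integrals are evaluated by \eqref{integrals} and the identity
\[
\frac{\cosh y}{\cosh2y\cosh3y}=\frac{2\cosh y}{\cosh3y}-\frac1{\cosh2y}.
\]
Namely,
\begin{align*}
I_1&=\int_0^\infty\Bigl(\tanh3y-\tanh2y+\frac{\sinh y}{\cosh3y}\Bigr)\frac{dy}y=\log\frac32+\log\sqrt3=\log W,\\
I_2&=\int_0^\infty\frac{\sinh y}{\cosh3y}\,\frac{dy}y=\log\sqrt3,\\
I_3&=\int_0^\infty\Bigl(\frac{\sinh2y}{\cosh3y}-\frac{\sinh y}{\cosh2y}\Bigr)\frac{dy}y=\log(2+\sqrt3)-\log(1+\sqrt2).
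\end{align*}
Together with \eqref{sum} and \eqref{split}, this yields
\[
\Lambda_m\sim\frac{W^{m+1}}{\sqrt3\,(2+\sqrt3)}=(3-W)\,W^m .
\]
This proves Lemma~\ref{lem:strip}, and with it Theorem~\ref{1}.

\section{Proof of Theorem~\ref{2}}\label{sec:2}

\subsection{Triangles with fixed boundary}
The diagonal $i+j=\ell$ cuts $R_{\ell,\ell}$ into $\Delta_\ell^\circ$ and $\Delta^\bullet_\ell$. Its bulk lens is $R_{\ell,\ell}$ itself. By Lemma~\ref{lem:cost} and \eqref{pinned},
\[
\log P(\Delta^\circ_\ell)+\log P(\Delta_\ell^\bullet)=f\ell^2-3\tau\ell+O(\log2\ell).
\]
By Proposition~\ref{prop:loop}, the two terms on the left differ by $\ell\log2$. Hence
\begin{align*}
\log P(\Delta^\circ_\ell)&=\tfrac12f\ell^2-\tfrac12(3\tau+\log2)\,\ell+O(\log2\ell),\\
\log P(\Delta^\bullet_\ell)&=\tfrac12f\ell^2-\tfrac12(3\tau-\log2)\,\ell+O(\log2\ell).
\end{align*}

\subsection{Comparison of the two spin versions}
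Proposition~\ref{prop:spin} gives two expressions for $\EO_n$. The first one is $P(\Delta^\circ_{n+1})$, so
\begin{equation}\label{first}
\log\EO_n=\tfrac12fn^2+\bigl(f-\tfrac32\tau-\tfrac12\log2\bigr)n+O(\log n).
\end{equation}
By the second one, $P(\Delta_{n-1}^\bullet)/\EO_n$ is the probability that the three sides of $\Delta^\bullet_{n-1}$ are $+$. The wall lens of each side is the triangle itself. Three applications of Lemma~\ref{lem:cost} give
\begin{equation}\label{second}
\log\EO_n=\tfrac12fn^2+\bigl(-f-\tfrac32\tau+\tfrac12\log2+3\tau'\bigr)n+O(\log n).
\end{equation}
We take the average of \eqref{first} and \eqref{second} and use \eqref{kappa}. This gives
\[
\log\EO_n=\tfrac12fn^2+\tfrac32\kappa n+O(\log n).
\]
By \eqref{constants}, we have $e^f=W$ and $e^\kappa=W(3-W)=\frac{9\sqrt3}2-\frac{27}4$, which proves Theorem~\ref{2}.

\begin{remark}
The difference of \eqref{first} and \eqref{second} gives $3\tau'=2f-\log2$. Thus $e^{\tau'}=3/2$ and $e^{-\tau}=3\sqrt3-\frac92$. By \eqref{sandwich} and the symmetry between $+$ and $-$, this has a consequence for the loop $O(2)$ model with $x=1/\sqrt2$. Consider a straight row of $\ell\ge2$ hexagons, in any polygon that contains its bulk lens. The probability that no loop separates two consecutive hexagons of the row is $\bigl(3\sqrt3-\frac92\bigr)^\ell\,\ell^{O(1)}$.
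\end{remark}

\end{document}
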